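\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cliff}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Mercat's conjecture in rank 3]{A short proof of Mercat's conjecture
in rank 3\\ for curves of Clifford index 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead showed that a smooth projective curve of Clifford index 3
has rank-3 Clifford index equal to 3, provided its genus is at most 8 or at
least 13. We give a short elementary proof, which also covers the genera 9 to
12. The idea is that the exterior square of a counter-example would give a
counter-example of smaller Clifford index.
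\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge4$. For each $n\ge 1$, Lange
and Newstead \cite{ln} attached to $C$ a Clifford index $\Cl_n(C)$, which
measures how many sections a semistable bundle of rank $n$ can have. In these
terms, a conjecture of Mercat \cite{m} asserts that $\Cl_n(C)$ coincides with
the classical index $\Cl(C)$. In rank 3 this is true when $\Cl(C)\le2$ (see
\cite{m} and \cite[Proposition 3.5]{ln}), and false for curves of genus 9 with
$\Cl(C)=4$ (see \cite{lmn}).

For $\Cl(C)=3$, the main result of \cite{ln3} is that $\Cl_3(C)=3$ if $g\le8$ or
$g\ge13$. Its proof starts from the bound $\Cl_3(C)\ge\frac83$ and the list of
possible extremal bundles found in \cite{ln2}. The entries of that list are then
excluded according to degree and genus, by means of dual spans, pencils of
degree 5 and Noether's theorem for singular plane curves. Curves of genus
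$9\le g\le12$ with a plane model of degree 7 are left undecided
\cite[Comment 9.2]{ln3}. Feyzbakhsh and Li \cite{fl} have since treated smooth
plane curves in all ranks, using Bridgeland stability; for Clifford index 3 this
covers the smooth septics.

In this note we prove that
$$
\Cl(C)=3\quad\Longrightarrow\quad\Cl_3(C)=3
$$
with no restriction on the genus (Theorem \ref{main}). To our knowledge, the
cases left undecided in \cite{ln3} are new. The proof needs only Riemann--Roch,
Serre duality, linear algebra and the classical fact that $\Cl(C)\ge3$ forces
$g\ge7$. No earlier result on higher rank Clifford indices is used, not even in
rank 2.

The argument is a descent. Write $c(E)=\deg E-2h^0(E)+6$ for a bundle $E$ of
rank 3, so that a counter-example has $c(E)\le8$. Such a bundle has no line
subbundle with two independent sections and no rank-2 subbundle with four. A
dimension count then gives $h^0(\wedge^2E)\ge4h^0(E)-10$, and hence
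$$
c(\wedge^2E)\le 2c(E)-10<c(E).
$$
As $\wedge^2E$ is again semistable of rank 3, this leads to a contradiction when
$c(E)$ is minimal.

Several ingredients come from earlier work. The idea of passing to $\wedge^2E$
is taken from \cite[Sections 4 and 5]{ln3}, where it is applied in degrees 14
and 16; the arguments for genus 7 are attributed there to unpublished notes of
Mercat. Our Lemmas \ref{line}(i), \ref{sub1} and \ref{sub2} are versions of
\cite[Lemmas 3.2, 3.3 and 3.5]{ln3}, and Lemma \ref{rank2} follows the usual
approach to $\Cl_2(C)$ (compare \cite{ln}). The dimension count of Lemma
\ref{wedge} is of Castelnuovo--de Franchis type. In rank 2, its first part is a
case of the lemma of Paranjape and Ramanan \cite[Lemma 3.9]{pr}. The second part
has a known analogue for 1-forms on irregular varieties (see \cite{ga}), and the
rank of bivectors in the kernel of $\wedge^2H^0(E)\ra H^0(\wedge^2E)$ already
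plays a role in Mukai's work on genus 9 \cite{mu}. Our contribution is to use
this count in place of the dual span construction. It applies in every degree,
so that neither the bound $\frac83$ nor the list of extremal bundles is needed.

Section 2 fixes definitions. Section 3 contains a lemma on line bundles and the
dimension count. In Section 4 we prove the one fact about rank 2 that we need,
and in Section 5 the theorem. Section 6 consists of comments and a question. We
do not revisit the results of \cite[Sections 7 and 8]{ln3} on bundles with 4 or
5 sections, which do not enter into the definition of $\Cl_3(C)$.

From now on $C$ is a smooth irreducible projective curve of genus $g\ge4$ over
an algebraically closed field of characteristic 0, and $K_C$ is its canonical
bundle. The degree and slope of a vector bundle $E$ are denoted by $d_E$ and
$\mu(E)$.

\section{Background}

For a vector bundle $E$ of rank $n$ on $C$, put
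$$
c(E):=d_E-2h^0(E)+2n.
$$
This integer is $n$ times the number $\gamma(E)$ of \cite{ln}. One says that $E$
\emph{contributes to} $\Cl_n(C)$ if it is semistable, $\mu(E)\le g-1$ and
$h^0(E)\ge2n$. By definition, $\Cl_n(C)$ is the least value of $c(E)/n$ among
such bundles, and those attaining this value are said to \emph{compute}
$\Cl_n(C)$. For $n=1$ one recovers $\Cl(C)$.

The following facts are immediate for any bundle $E$ of rank $n$.
\begin{itemize}
\item[(A)] $c(K_C\otimes E^*)=c(E)$, since Riemann--Roch gives
$c(E)=n(g+1)-h^0(E)-h^1(E)$.
\item[(B)] If $E$ is semistable with $h^0(E)\ge2n$ and $h^1(E)\ge2n$, then
$c(E)\ge n\Cl_n(C)$, since either $E$ or $K_C\otimes E^*$ contributes to
$\Cl_n(C)$.
\item[(C)] $c(E)\ge c(F)+c(E/F)$ for every subbundle $F$, since
$h^0(E)\le h^0(F)+h^0(E/F)$.
\item[(D)] If $h^0(E)>nk$ for an integer $k\ge0$, then $E$ has a line subbundle
of degree $\ge k$, since some non-zero section vanishes at $k$ given points.
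\end{itemize}

In Sections 3, 4 and 5 we assume that
$$
\Cl(C)\ge3.
$$
The existence theorem of Brill--Noether theory \cite[Chapter V]{acgh} gives
$\Cl(C)\le\frac{g-1}2$, so this assumption implies $g\ge7$.

\section{Preliminaries}

\begin{lem}\label{line}
Let $L$ be a line bundle on $C$.
\begin{itemize}
\item[(i)] If $3\le d_L\le2g-5$, then $c(L)\ge3$.
\item[(ii)] If $d_L\le2$, then $h^0(L)\le1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $h^0(L)\le1$, then $c(L)\ge d_L\ge3$. If $h^1(L)\le1$, the same argument
applies to $K_C\otimes L^*$ and we use (A). In the remaining case we use (B).

(ii) Otherwise $L$ would contribute to $\Cl(C)$ with $c(L)\le0$.
\end{proof}

\begin{lem}\label{wedge}
Let $E$ be a vector bundle with $h:=h^0(E)\ge4$, all of whose line subbundles
have $h^0\le1$. Then
\begin{itemize}
\item[(i)] $h^0(\wedge^2E)\ge2h-3$;
\item[(ii)] if moreover all rank-$2$ subbundles of $E$ have $h^0\le3$, then
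$h^0(\wedge^2E)\ge4h-10$.
\end{itemize}
\end{lem}

\begin{proof}
Put $V=H^0(E)$ and let $\lambda:\wedge^2V\ra H^0(\wedge^2E)$ be the natural map.
For $k=1,2$, let $X_k\subset\wedge^2V$ be the closed cone of bivectors of rank
$\le2k$. A bivector of rank $2k$ is a non-degenerate element of $\wedge^2W$ for
a unique subspace $W\subset V$ of dimension $2k$. Hence
$\dim X_k=2k(h-2k)+\binom{2k}2$, that is,
$$
\dim X_1=2h-3,\qquad \dim X_2=4h-10.
$$
A linear subspace which meets the cone $X_k$ only in $0$ has codimension at
least $\dim X_k$. So it suffices to prove that $\ker\lambda\cap X_1=\{0\}$ in
case (i) and $\ker\lambda\cap X_2=\{0\}$ in case (ii).

A bivector of rank 2 has the form $s_1\wedge s_2$ with $s_1,s_2\in V$ linearly
independent. If it lies in $\ker\lambda$, then $s_1$ and $s_2$ span a line in
the generic fibre of $E$. They are therefore sections of a line subbundle,
contrary to hypothesis.

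A bivector of rank 4 has the form $s_1\wedge s_2-s_3\wedge s_4$ with
$s_1,\ldots,s_4\in V$ linearly independent. If it lies in $\ker\lambda$, then
$\lambda(s_1\wedge s_2)=\lambda(s_3\wedge s_4)$, and this section is non-zero by
the previous paragraph. Thus $s_1,s_2$ span the same plane in the generic fibre
of $E$ as $s_3,s_4$. All four are then sections of one rank-2 subbundle, which
is excluded in case (ii).
\end{proof}

\section{Bundles of rank 2}

No semistability is assumed in the next lemma.

\begin{lem}\label{rank2}
Let $F$ be a bundle of rank $2$ with $h^0(F)\ge4$ and $c(F)\le5$. Then
\begin{itemize}
\item[(i)] $F$ has a line subbundle of degree $\ge3$;
\item[(ii)] if $d_F\le2g-2$, then $F$ has a quotient line bundle of degree
$\le2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $h=h^0(F)$, so that $d_F\le2h+1$. If the assertion fails, Lemmas
\ref{line}(ii) and \ref{wedge}(i) give $h^0(\det F)\ge2h-3\ge5$. It follows that
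\begin{align*}
h^1(\det F)&\ge(2h-3)-(2h+1)+g-1=g-5\ge2,\\
c(\det F)&\le(2h+1)-2(2h-3)+2=9-2h\le1.
\end{align*}
By (B), this contradicts $\Cl(C)\ge3$.

(ii) Let $M$ be a line subbundle with $d_M\ge3$. If also $d_{F/M}\ge3$, then
both degrees are at most $2g-5$. So $c(F)\ge6$ by Lemma \ref{line}(i) and (C), a
contradiction.
\end{proof}

\begin{rem}{\em
In particular, a bundle as in (ii) is not semistable. This recovers the known
inequality $\Cl_2(C)\ge3$ (see \cite{m} and \cite[Proposition 3.8]{ln}).}
\end{rem}

\section{Bundles of rank 3}

Suppose that $\Cl_3(C)<3$ and let $E$ be a bundle computing $\Cl_3(C)$. Then $E$
is semistable and $c(E)\le8$. Writing $d=d_E$ and $h=h^0(E)$, we have
\begin{equation}\label{num}
h\ge6,\qquad d\le3g-3,\qquad d\le2h+2.
\end{equation}
We first check that $E$ satisfies the hypotheses of Lemma \ref{wedge}(ii).

\begin{lem}\label{sub1}
Every line subbundle of $E$ has degree $\le2$.
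\end{lem}

\begin{proof}
Suppose $L$ is a line subbundle with $d_L\ge3$, and put $F=E/L$. By
semistability,
$$
3\le d_L\le\mu(E)\le g-1.
$$
So $c(L)\ge3$ by Lemma \ref{line}(i), and $c(F)\le5$ by (C).

Assume first that $d_F\le2g-2$. From $c(L)\ge3$ and \eqref{num} we get
$$
2h^0(L)\le d_L-1\le\frac d3-1<\frac{2h}3,
$$
and so $h^0(F)\ge h-h^0(L)>\frac{2h}3\ge4$. By Lemma \ref{rank2}(ii), $F$ has a
quotient line bundle of degree $\le2<\mu(E)$. This is also a quotient of $E$,
contradicting semistability.

Assume now that $d_F>2g-2$, and put $F'=K_C\otimes F^*$. Since $d_F\le3g-6$, we
have
$$
9\le g+2\le d_{F'}<2g-2.
$$
Moreover $c(F')\le5$ by (A), so $2h^0(F')\ge d_{F'}-1\ge8$. By Lemma
\ref{rank2}(ii), $F'$ has a quotient line bundle of degree $\le2$. Dually, $F$
has a line subbundle of degree $\ge2g-4$. Its inverse image in $E$ has rank 2
and degree $\ge2g-1>2\mu(E)$, again contradicting semistability.
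\end{proof}

\begin{lem}\label{sub2}
Every rank-$2$ subbundle of $E$ has $h^0\le3$.
\end{lem}

\begin{proof}
By Lemma \ref{sub1} and (D), we have $h\le9$. So \eqref{num} gives
$d\le\min\{20,3g-3\}\le2g+5$.

Suppose $F$ is a rank-2 subbundle with $h^0(F)\ge4$. By Lemmas \ref{sub1} and
\ref{rank2}(i), we have $c(F)\ge6$, and hence $d_F=c(F)+2h^0(F)-4\ge10$. Since
$E$ is semistable,
$$
5\le\mu(F)\le d_{E/F}\le d-10\le2g-5.
$$
Thus $c(E/F)\ge3$ by Lemma \ref{line}(i), and $c(E)\ge9$ by (C). This is a
contradiction.
\end{proof}

We can now carry out the descent.

\begin{theorem}\label{main}
If $\Cl(C)\ge3$, then $\Cl_3(C)\ge3$. For every curve $C$ with $\Cl(C)=3$,
whatever its genus,
$$
\Cl_3(C)=3.
$$
\end{theorem}

\begin{proof}
If $L$ computes $\Cl(C)$, then $L^{\oplus3}$ contributes to $\Cl_3(C)$, so
$\Cl_3(C)\le\Cl(C)$. It is therefore enough to prove the first statement.

Suppose it fails, and let $E$ be as above. The bundle
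$G:=\wedge^2E\simeq E^*\otimes\det E$ is semistable of rank 3 and degree $2d$.
By Lemmas \ref{sub1}, \ref{line}(ii) and \ref{sub2}, we can apply Lemma
\ref{wedge}(ii) to obtain
\begin{equation}\label{h0}
h^0(G)\ge4h-10\ge14.
\end{equation}
Therefore
\begin{equation}\label{descent}
c(G)\le2d-2(4h-10)+6=2c(E)+14-4h\le2c(E)-10.
\end{equation}
Since $c(E)\le8$, this gives $c(G)<c(E)=3\Cl_3(C)$. We shall have a
contradiction to (B) once we know that $h^1(G)\ge6$.

By Riemann--Roch, \eqref{h0} and \eqref{num},
\begin{equation}\label{h1}
h^1(G)\ge4h-2d+3g-13\ge3g-17,
\end{equation}
which suffices for $g\ge8$. For $g=7$, it shows that
$K_C\otimes G^*\simeq E\otimes K_C\otimes(\det E)^*$ has $h^0\ge4$, and so by
(D) has a line subbundle of degree $\ge1$. As $K_C\otimes(\det E)^*$ has degree
$12-d$, it follows that $E$ has a line subbundle of degree $\ge d-11$. Hence
$d\le13$ by Lemma \ref{sub1}, and the first inequality of \eqref{h1} gives
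$h^1(G)\ge24-26+21-13=6$.
\end{proof}

\section{Comments and questions}

\noindent{\bf Comment 6.1.} For $(d,h)=(14,6)$ and $(16,7)$, the bounds
$h^0(\wedge^2E)\ge14$ and $h^0(\wedge^2E)\ge17$ are obtained in
\cite[Sections 4 and 5]{ln3}. In each case this is done by proving that the dual
span $D(E)$ is stable and estimating the dimension of
$\operatorname{Hom}(D(E),E)$. The inequality \eqref{h0} gives 14 and 18
respectively, and does not require $E$ to be generated.

\medskip
\noindent{\bf Comment 6.2.} The descent \eqref{descent} stops exactly at the
known counter-example in Clifford index 4. A curve of genus 9 with $\Cl(C)=4$
carries a stable bundle $E$ of rank 3 with $\det E\simeq K_C$ and $h^0(E)=6$
(see \cite{mu} and \cite{lmn}). For this bundle $\wedge^2E\simeq K_C\otimes E^*$.
So $h^0(\wedge^2E)=14=4h^0(E)-10$ and $c(\wedge^2E)=c(E)=10$, which is the fixed
point of $c\mapsto2c-10$.

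\medskip
\noindent{\bf Question 6.3.} Does $\Cl(C)=3$ imply $\Cl_4(C)=3$? Lemma
\ref{wedge} holds in every rank, but the descent relies on $\wedge^2E$ having
the same rank as $E$.

\end{document}
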